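\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Power}{\mathcal P}
\newcommand{\dn}{{\downarrow}}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\ci}{ci}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title[Retracts of posets and Sierpinskizations]{Retracts of posets: the chain-gap and selection properties for Sierpinskizations of every size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Duffus, Laflamme and Pouzet proved that the distributive lattice associated with a Sierpinskization of an $\aleph_1$-dense set of reals has the chain-gap property but not the selection property. They asked whether the chain-gap property persists for $\kappa$-dense sets, $\omega<\kappa\leq 2^{\aleph_0}$. We show that their whole theorem holds throughout this range. More generally, we determine when the chain-gap property holds for an arbitrary chain with an arbitrary well-ordering, and we prove that for a set of reals the selection property holds only in the countable case. We also show that the two properties are independent among Boolean algebras, and that $\Power(\omega)/Fin$ lacks the selection property.
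\end{abstract}
\maketitle

\section{Introduction}

Given posets $P$ and $Q$, one calls $P$ a \emph{retract} of $Q$ when the identity of $P$ factors through $Q$ by order-preserving maps. Classes closed under retracts and direct products are the \emph{order varieties} of Duffus and Rival \cite{DR}. Rival and Wille \cite{RW} proved that a poset is a retract of a product of chains exactly when it has both the \emph{chain-gap property} and the \emph{selection property}, and asked whether the first can hold without the second. Duffus, Laflamme and Pouzet \cite{DLP} showed that it can, by the following construction.

Let $(S,\leq)$ be a nonempty chain. An \emph{enumeration} of $S$ of \emph{type} $\theta$ is a bijection $h$ from $S$ onto an ordinal $\theta$, and $h(x)$ is the \emph{height} of $x$. The corresponding \emph{Sierpinskization} is the order on $S$ whose principal initial segments are
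\[
\dn x:=\{y\in S: y\leq x \text{ and } h(y)\leq h(x)\}.
\]
These sets generate a sublattice $L(S,h)$ of $\Power(S)$. Call $S$ \emph{$\kappa$-dense} if $S$ and all its intervals $]a,b[$, with $a<b$ in $S$, have size $\kappa$. The main theorem of \cite{DLP} is the case $\kappa=\aleph_1$ of the statement below. The problem which closes that paper asks whether the chain-gap property holds for the other values of $\kappa$; we know of no later work on it. The answer is positive.

\begin{theorem}\label{main}
Let $\omega<\kappa\leq2^{\aleph_0}$, let $S$ be a $\kappa$-dense subchain of $\R$ and let $h$ be an enumeration of $S$ of type $\kappa$. Then $L(S,h)$ has the chain-gap property and does not have the selection property.
\end{theorem}

In fact both properties can be decided with no assumption on the density of $S$ or on the type of $h$. Put $S_\alpha:=\{x\in S:h(x)<\alpha\}$ and $T_\alpha:=S\setminus S_\alpha$. A set $X\subseteq S$ \emph{reaches} a limit ordinal $\alpha$ if $h[X]\cap\alpha$ is cofinal in $\alpha$.

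\begin{theorem}\label{real}
Let $S$ be a nonempty subchain of $\R$ and let $h$ be any enumeration of $S$.
\begin{enumerate}
\item $L(S,h)$ has the selection property if and only if $S$ is countable.
\item $L(S,h)$ fails to have the chain-gap property if and only if there are an ordinal $\alpha$ of uncountable cofinality and $r<t$ in $\R\cup\{+\infty\}$ such that
\begin{enumerate}
\item[(i)] $S\cap[r,t]$ is contained in $S_\alpha$ and reaches $\alpha$;
\item[(ii)] for each $\varepsilon>0$, the set $S\,\cap\,]r-\varepsilon,r[$ reaches $\alpha$ and meets $T_\alpha$;
\item[(iii)] if $t$ is finite, then for each $\varepsilon>0$ the interval $]t,t+\varepsilon[$ meets both $S_\alpha$ and $T_\alpha$.
\end{enumerate}
\end{enumerate}
\end{theorem}

It follows that neither the density nor the condition on the type can be removed from Theorem \ref{main} (Corollary \ref{sharp}). Statement (2) is a case of Theorem \ref{criterion}, which characterizes the chain-gap property for every chain and every enumeration. For dense chains, of any size, the characterization becomes a condition on cuts. An \emph{asymmetric cut} of a chain $S$ is a pair $(D,E)$ of an initial and a final segment which are disjoint, which cover all but at most one point of $S$, and such that the cofinality of $D$ and the coinitiality of $E$ are distinct infinite cardinals smaller than $|S|$.

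\begin{theorem}\label{dense}
Let $\kappa$ be an infinite cardinal and let $S$ be a $\kappa$-dense chain. If $S$ has no asymmetric cut, then $L(S,h)$ has the chain-gap property for every $h$ of type $\kappa$. If $S$ has an asymmetric cut, the property fails for some $h$ of type $\kappa$, and for all of them when $\kappa$ is regular.
\end{theorem}

The other results of \cite{RW} and \cite{DLP} which concern us are about Boolean algebras. The former paper shows that $\Power(\omega_1)/Fin$ lacks the selection property, and the latter that $\Power(\Omega)/Fin$ lacks the chain-gap property for all infinite $\Omega$. We complete these results, and obtain the independence of the two properties inside this class.

\begin{theorem}\label{boolean}
\begin{enumerate}
\item For every infinite set $\Omega$, $\Power(\Omega)/Fin$ lacks the selection property.
\item Some Boolean algebra of size $\aleph_1$ has the chain-gap property and lacks the selection property.
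\item Some Boolean algebra has the selection property and lacks the chain-gap property.
\end{enumerate}
\end{theorem}

All results are proved in ZFC.

\section{Preliminaries}

Let $A$ and $B$ be subsets, possibly empty, of a poset $P$. The pair $(A,B)$ is a \emph{pregap} if $a\leq b$ for all $a\in A$ and $b\in B$. An element lying above all of $A$ and below all of $B$ \emph{separates} it. A pregap is \emph{separable} if there is such an element, and is a \emph{gap} otherwise. We write $(A,B)\leq(A',B')$ if each element of $A$ is below an element of $A'$ and each element of $B'$ is above an element of $B$.\footnote{In the arXiv version of \cite{DLP}, $B$ and $B'$ are interchanged in the second clause. This is a misprint: read literally, it would deny the selection property to the chain of integers.}

\begin{definition}
\begin{enumerate}
\item A \emph{selection} on $P$ is an order-preserving map which sends each separable pregap to an element separating it. If one exists, $P$ has the \emph{selection property}.
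\item A gap $(A,B)$ of $P$ is \emph{preserved by a chain} if there is an order-preserving map $g$ from $P$ to a chain $C$ such that $(g[A],g[B])$ is a gap of $C$. If this holds for all gaps, $P$ has the \emph{chain-gap property}.
\end{enumerate}
\end{definition}

We quote one result on these notions. Its first sentence is due to Pouzet and Rival, and the second then follows from \cite{RW}.

\begin{theorem}[\cite{PR}]\label{countable}
Every countable lattice is a retract of a product of chains. In particular it has the chain-gap property and the selection property.
\end{theorem}

Thus the size $\aleph_1$ in Theorem \ref{boolean}(2) is the least possible. Duffus and Pouzet \cite{DP} characterized the chain-gap property by means of regular irreducible gaps, and this is the test applied in \cite{DLP}. The following elementary test will be enough here.

\begin{lemma}\label{test}
Let $(A,B)$ be a gap of $P$. Let $\mathcal I$ be a family of initial segments of $P$, none containing $A$, and $\mathcal F$ a family of final segments, none containing $B$. Suppose that each family is totally ordered by inclusion and that $\mathcal I\cup\mathcal F$ covers $P$. Then $(A,B)$ is preserved by a chain.
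\end{lemma}

\begin{proof}
Put $g(x):=(0,\{I\in\mathcal I:x\notin I\})$ if $x\in\bigcup\mathcal I$, and $g(x):=(1,\{F\in\mathcal F:x\in F\})$ otherwise. Order these pairs lexicographically, using inclusion in the second coordinate. Then $g$ is order-preserving and $g[P]$ is a chain. If $x\in I\in\mathcal I$, then $g(x)<g(a)$ for $a\in A\setminus I$. If $x\notin\bigcup\mathcal I$, then $x\in F$ for some $F\in\mathcal F$, and $g(b)<g(x)$ for $b\in B\setminus F$. So no element of $g[P]$ separates $(g[A],g[B])$.
\end{proof}

We write $\cf$ and $\ci$ for cofinality and coinitiality. Limit ordinals are nonzero.

\begin{lemma}\label{pigeon}
Let $C$ be a nonempty chain and let $\nu\neq\cf(C)$ be an infinite regular cardinal. Every $\nu$-sequence in $C$ has $\nu$ terms with a common upper bound.
\end{lemma}

\begin{proof}
If $\nu<\cf(C)$, the whole sequence is bounded. Otherwise fix a cofinal set of size less than $\nu$; one of its elements bounds $\nu$ terms.
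\end{proof}

We turn to $L:=L(S,h)$. The symbols $<$, $\min$, $\cf$ and $\ci$, applied in $S$, always refer to the given chain order. A \emph{rectangle} is a set
\[
R(x,y):=\dn x\cap\dn y=\{z\in S: z\leq\min(x,y),\ h(z)\leq\min(h(x),h(y))\}.
\]
As noted in \cite{DLP}, any finite intersection of sets $\dn x$ is a rectangle, so the members of $L$ are the unions of finitely many, and at least one, rectangles.

\begin{lemma}\label{corner}
Let $D$ be a nonempty initial segment of the chain $S$, let $\alpha$ be a limit ordinal and let $\Pi\subseteq D\cap S_\alpha$. Suppose that $\{x\in\Pi:x>d\}$ reaches $\alpha$ for each $d\in D$. Then every member of $L$ containing $\Pi$ contains a rectangle $R(x,y)$ with $x,y\in T_\alpha\setminus D$.
\end{lemma}

\begin{proof}
In the Sierpinskization, $\Pi$ is up-directed and rectangles are initial segments. So if finitely many rectangles cover $\Pi$, one of them, say $R(x,y)$, contains it. The hypothesis on $\Pi$ forces $x,y\in T_\alpha\setminus D$.
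\end{proof}

Finally we recall some facts on sets of reals; see \cite{K} for the classical background. Perfect sets are understood to be nonempty. For $X\subseteq\R$, let $X'$ be the set of reals $r$ such that $X$ meets both $]r-\varepsilon,r[$ and $]r,r+\varepsilon[$ for every $\varepsilon>0$. Then $\overline X\setminus X'$ is countable. The condensation points of an uncountable set form a perfect set which contains all but countably many of its points. Every uncountable Borel set contains a perfect set.

\section{Proof of Theorems \ref{main}, \ref{real} and \ref{dense}}

We treat the selection property, then the chain-gap property, and then derive the three theorems. Throughout, $h$ has type $\theta$ and $L:=L(S,h)$.

\bigskip
\noindent{\bf Part 1:} If $S\subseteq\R$ is uncountable, $L$ does not have the selection property.
\bigskip

The proof in \cite{DLP} rests on the absence of chains of type $\omega_1$ in $L$. Such chains may exist in our setting, and we use Baire category instead. Suppose that $\varphi$ is a selection on $L$. If $U\subseteq w_0\subseteq W\subseteq S$ for some $w_0\in L$, put
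\[
\psi(U,W):=\varphi\bigl(\{\dn x:x\in U\},\ \{w\in L:W\subseteq w\}\bigr).
\]
Then $\psi(U,W)$ contains $U$, is contained in each member of $L$ which contains $W$, and increases with $U$ and with $W$.

\begin{lemma}\label{key}
Let $K\subseteq\R$ be perfect and let $\beta\leq\theta$ have uncountable cofinality. Suppose that $K\subseteq\overline{S_\beta\setminus S_\gamma}$ for all $\gamma<\beta$. Then for each $\alpha<\beta$ there is $\delta<\beta$ such that $K'\cap T_\delta$ is a countable union of sets $X$ satisfying $X'\subseteq T_\alpha$.
\end{lemma}

\begin{proof}[Proof (of Lemma \ref{key})]
Since $\R$ has a countable base, we can choose $\alpha=\alpha_0<\alpha_1<\cdots<\beta$ so that each set $H_n:=S_{\alpha_{n+1}}\setminus S_{\alpha_n}$ has $K$ in its closure. Let $\delta:=\sup_n\alpha_n<\beta$. An open interval which meets $K$ meets $T_\delta$ and every $H_n$.

It suffices to decompose $Z:=\{s\in K'\cap T_\delta: s<c\}$ for a fixed rational $c<\sup K$. For $s\in Z$ put
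\[
W_s:=\dn s\cup\bigcup_{n<\omega}\{x\in S_{\alpha_n}:x<\min(c,s+2^{-n})\},\qquad w_s:=\psi(\dn s,W_s).
\]
Let $X_n$ be the set of $s\in Z$ such that no element of $w_s\cap H_n$ is greater than $s$. The two claims below prove the lemma.

\begin{claim}\label{cover}
$Z=\bigcup_n X_n$.
\end{claim}

\noindent\emph{Proof (of Claim \ref{cover}).}
Let $s\in Z$. Suppose that $w_s$ contains a rectangle $R(p,q)$ with $p,q\in T_\delta$ and $e:=\min(p,q)>s$. As $s\in K'$, there is $t\in T_\delta$ with $s<t<e$ such that $]t,e[$ meets $K$. Choose $n$ with $s+2^{-n}<t$, then $y\in H_n$ with $y>c$, and $v\in H_{n+1}\cap\,]t,e[$. In the union defining $W_s$, the terms of index at most $n$ lie in $\dn y$ and the others lie in $\dn t$. Hence $w_s\subseteq\dn s\cup\dn t\cup\dn y$. But $v$ belongs to $R(p,q)$ and to none of these three sets, a contradiction.

So each of the finitely many rectangles which make up $w_s$ lies either in $]-\infty,s]$ or in some $S_{\alpha_n}$. Therefore $s\in X_n$ for all large $n$.

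\begin{claim}\label{closed}
$X_n'\subseteq T_\alpha$.
\end{claim}

\noindent\emph{Proof (of Claim \ref{closed}).}
Let $r\in X_n'$. Then $r\in K'$ and $r<c$. Put $e:=\min(c,r+2^{-n-3})$ and
\[
U:=\{x\in S_{\alpha_{n+2}}:x<r\},\qquad W:=\{x\in S_{\alpha_{n+3}}:x<e\}.
\]
For $y\in H_{n+2}\cap\,]r,e[$ we have $U\subseteq\dn y\subseteq W$, so $w:=\psi(U,W)$ is defined. If $s\in X_n$ and $s>r$, then $U\subseteq\dn s$ and $W\subseteq W_s$, whence $w\subseteq w_s$. There are such $s$ arbitrarily close to $r$. Thus no element of $w\cap H_n$ is greater than $r$.

On the other hand, $w$ contains $\{x\in H_{n+1}:x<r\}$, whose supremum is $r$. So one of its rectangles $R(p,q)$ contains a subset of $H_{n+1}$ with supremum $r$. This gives $p,q\in T_{\alpha_{n+1}}$ and $\min(p,q)\geq r$. If the inequality were strict, $R(p,q)$ would contain an element of $H_n$ greater than $r$. Hence $r=\min(p,q)\in T_\alpha$.
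\end{proof}

We apply Lemma \ref{key} twice. First take $\beta:=\omega_1$, $\alpha:=0$, and for $K$ the set of condensation points of $S_{\omega_1}$. The set $K'\cap T_\delta$ is uncountable, so there is an uncountable $X$ with $X'\subseteq T_0=S$. Since $X'$ is $\overline X$ minus a countable set, it contains a perfect set. Thus $S$ contains a perfect set $P$.

Now let $\beta\leq\theta$ be least such that $P\cap S_\beta$ is not meagre in $P$. Points are meagre in $P$ and meagre sets form a $\sigma$-ideal, so $\beta$ has uncountable cofinality. There is an open interval $J$ meeting $P$ such that $S_\beta$ meets each nonempty relatively open subset of $P\cap J$ in a set which is not meagre in $P$. Indeed, otherwise the rational intervals on which $P\cap S_\beta$ is meagre would cover a dense open subset of $P$.

Let $K:=\overline{P\cap J}$, a perfect set. For $\gamma<\beta$, both $P\cap S_\gamma$ and $K\setminus K'$ are meagre in $P$. Hence $K'\cap(S_\beta\setminus S_\gamma)$ is dense in $K$ and is not meagre in $P$. In particular Lemma \ref{key} applies, and we may use it with an $\alpha<\beta$ for which $K'\cap S_\alpha$ is dense in $K$. The set $K'\cap T_\delta$ is not meagre in $P$. So there are $X\subseteq K$ with $X'\subseteq T_\alpha$, and an open interval $J_1$ meeting $P$, such that $P\cap J_1\subseteq\overline X$. Then $J_1$ meets $K$, and any point of $K'\cap S_\alpha\cap J_1$ belongs to $X'$, hence to $T_\alpha$. This contradiction completes Part 1.

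\bigskip
\noindent{\bf Part 2:} A criterion for the chain-gap property.
\bigskip

Here $S$ is an arbitrary chain. The configuration which destroys the property is modelled on the Tychonoff plank: a corner whose two sides have different cofinalities.

\begin{definition}
An \emph{obstruction} consists of a limit ordinal $\alpha\leq\theta$ and a partition of $S$ into an initial segment $D$, a convex set $M$ and a final segment $E$, where $M$ and $E$ may be empty, such that:
\begin{enumerate}
\item[(O1)] $\cf(D)$ is infinite and differs from $\cf(\alpha)$, and every nonempty final segment of $D$ reaches $\alpha$ and meets $T_\alpha$;
\item[(O2)] $M\subseteq S_\alpha$, and every nonempty initial segment of $E$ meets both $S_\alpha$ and $T_\alpha$;
\item[(O3)] either $M$ reaches $\alpha$, or else $\ci(E)=\cf(\alpha)$, every nonempty initial segment of $E$ reaches $\alpha$, and at least one of the following holds:
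\begin{enumerate}
\item[(a)] $\cf(\alpha)=\omega$;
\item[(b)] for some $z\in E$, the set $\{x\in E:x\geq z\}$ reaches $\alpha$;
\item[(c)] for some $\beta<\alpha$, none of the sets $E\cap(S_\gamma\setminus S_\beta)$, $\gamma<\alpha$, is coinitial in $E$.
\end{enumerate}
\end{enumerate}
\end{definition}

Note that (O2) prevents $E$ from having a least element.

\begin{theorem}\label{criterion}
For every chain $S$ and enumeration $h$, the lattice $L(S,h)$ has the chain-gap property if and only if there is no obstruction.
\end{theorem}

The two implications are Lemmas \ref{bad} and \ref{good}. Given $B\subseteq L$, we put $K:=\bigcap B$, with $K:=S$ if $B$ is empty, and we call a rectangle \emph{small} if it is contained in $K$.

\begin{lemma}\label{bad}
If there is an obstruction, some gap of $L$ is preserved by no chain.
\end{lemma}

\begin{proof}[Proof (of Lemma \ref{bad})]
Put $\Pi:=D\cap S_\alpha$ and $Q:=E\cap T_\alpha=T_\alpha\setminus D$.

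\begin{claim}\label{buildB}
There is $B\subseteq L$ such that
\begin{enumerate}
\item no rectangle $R(x,y)$ with $x,y\in Q$ is small;
\item for each $\beta<\alpha$, some small rectangle contains $D\cap S_\beta$;
\item for each $d\in D$, some small rectangle contains $\{x\in\Pi:x\leq d\}$.
\end{enumerate}
\end{claim}

\noindent\emph{Proof (of Claim \ref{buildB}).}
Suppose first that $M$ reaches $\alpha$, and let $B:=\{\dn q:q\in Q\}$. For $x\in M$ the rectangle $\dn x$ is small, which gives (2). Given $x,y\in Q$, use (O2) to find $v\in E\cap S_\alpha$ and $q\in Q$ with $q<v<\min(x,y)$. Then $v\in R(x,y)\setminus\dn q$, which gives (1).

Suppose now that the second alternative of (O3) holds, and put $\mu:=\cf(\alpha)=\ci(E)$. Choose by recursion $v_\xi\in E\cap S_\alpha$ and $q_\xi\in Q$, for $\xi<\mu$, so that
\[
q_\xi<v_\xi<q_\zeta\quad\text{and}\quad h(v_\zeta)<h(v_\xi)\qquad(\zeta<\xi),
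\]
the $v_\xi$ are coinitial in $E$, and their heights are cofinal in $\alpha$. This is possible, since at each step $v_\xi$ can be taken in any nonempty initial segment of $E$ with height as large as we wish below $\alpha$, and $q_\xi$ can then be taken in any nonempty initial segment of $E$. Put $R_\xi:=R(v_\xi,q_\xi)$. Using the same freedom, we arrange to have $c_\xi\in L$ with
\begin{equation}\label{cxi}
v_\xi\notin c_\xi\quad\text{and}\quad R_\zeta\subseteq c_\xi\cup\dn q_\xi\ \text{ for all }\zeta<\xi .
\end{equation}
\begin{itemize}
\item In case (a), let $c_\xi:=R_0\cup\dots\cup R_\xi$.
\item In case (b), begin step $\xi$ by choosing $y_\xi\in S_\alpha$ with $y_\xi\geq z$ and $h(y_\xi)>h(v_\zeta)$ for all $\zeta<\xi$. Require $v_\xi<z$ and $h(v_\xi)>h(y_\xi)$, and let $c_\xi:=\dn y_\xi$.
\item In case (c), fix $y\in E\cap S_\alpha$ with $h(y)\geq\beta$. Require $v_\xi<y$ and $h(v_\xi)>h(y)$, take $q_\xi$ smaller than every element of $E\cap(S_{h(v_\xi)+1}\setminus S_\beta)$, and let $c_\xi:=\dn y$. Then $R_\zeta\cap E\subseteq\dn y$ and $R_\zeta\setminus E\subseteq\dn q_\xi$.
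\end{itemize}
Let $B:=\{c_\xi\cup\dn q_\xi:\xi<\mu\}$. We have $R_\zeta\subseteq\dn q_\xi$ for $\zeta\geq\xi$, so by \eqref{cxi} every $R_\zeta$ is small. This gives (2). No $v_\xi$ is in $K$, while for $x,y\in Q$ the rectangle $R(x,y)$ contains $v_\xi$ for large $\xi$. This gives (1).

In both constructions, each member of $B$ contains some $\dn q$ with $q\in Q$. Given $d\in D$, take $d'\in D\cap T_\alpha$ with $d'\geq d$. If $Q$ is empty, so is $B$, and $\dn d'$ witnesses (3). Otherwise $R(d',m)$ does, where $m$ is the element of $Q$ of least height. The claim is proved.

\medskip
Let $A:=\{\dn x:x\in\Pi\}$. By (2), $(A,B)$ is a pregap, and by (1) and Lemma \ref{corner} it is a gap. Suppose that $g:L\to C$ preserves it, where $C$ is a chain. Then $g[A]$ has no largest element. So there are an infinite regular $\nu$ and $x_\xi\in\Pi$, $\xi<\nu$, such that the $g(\dn x_\xi)$ are increasing and cofinal in $g[A]$. Now $\nu$ differs from $\cf(D)$ or from $\cf(\alpha)$. By Lemma \ref{pigeon}, together with (3) or (2) respectively, a single small rectangle $R$ contains $x_\xi$ for $\nu$ indices $\xi$. Then $g(R)$ separates $(g[A],g[B])$, a contradiction.
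\end{proof}

\begin{lemma}\label{good}
If some gap $(A,B)$ of $L$ is preserved by no chain, there is an obstruction.
\end{lemma}

\begin{proof}[Proof (of Lemma \ref{good})]
We first deal with the upper side of the gap.

\begin{claim}\label{upper}
Let $Q\subseteq S$ be such that no $R(x,y)$ with $x,y\in Q$ is small. Then the members of $L$ which contain such a rectangle are covered by a totally ordered family of final segments of $L$, none containing $B$.
\end{claim}

\noindent\emph{Proof (of Claim \ref{upper}).}
We may assume $Q\neq\emptyset$. Let $m$ be its element of least height. The rectangles $R(m,q)$, $q\in Q$, form a chain, and $R(m,\min(x,y))\subseteq R(x,y)$ for $x,y\in Q$. Take the final segments $\{w\in L:R(m,q)\subseteq w\}$, $q\in Q$.

\medskip
If no rectangle were small, Claim \ref{upper} with $Q:=S$ and Lemma \ref{test} with $\mathcal I:=\emptyset$ would show that a chain preserves $(A,B)$. So small rectangles exist. Call a subset of $S$ \emph{negligible} if finitely many small rectangles cover it. Since $(A,B)$ is a gap, $U:=\bigcup A$ is not negligible. Its points are negligible, as $\dn u\subseteq K$ for $u\in U$.

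Let $\alpha$ be least such that $U\cap S_\alpha$ is not negligible. (A similar minimal choice is made in \cite{DLP}, where the relevant set is countable.) Then $\alpha$ is a limit ordinal; put $\mu:=\cf(\alpha)$. Define
\begin{align*}
D&:=\{d\in S:\{u\in U\cap S_\alpha:u\leq d\}\text{ is negligible}\}, & Q&:=T_\alpha\setminus D,\\
E&:=\{x\in S:x\geq q\text{ for some }q\in Q\}, & M&:=S\setminus(D\cup E).
\end{align*}
Clearly $D$ is an initial segment, $E$ is a final segment disjoint from it, and $M\subseteq S_\alpha$. If $x,y\in Q$, then $R(x,y)$ contains $\{u\in U\cap S_\alpha:u\leq\min(x,y)\}$, which is not negligible. Hence
\begin{equation}\label{notsmall}
\text{no rectangle $R(x,y)$ with $x,y\in Q$ is small.}
\end{equation}
We show that $\alpha,D,M,E$ form an obstruction.

\begin{claim}\label{noseq}
There is no sequence $(u_\xi)_{\xi<\mu}$ in $U\cap S_\alpha$ whose heights are increasing and cofinal in $\alpha$ and such that each $d\in D$ is smaller than $u_\xi$ for all large $\xi$.
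\end{claim}

\noindent\emph{Proof (of Claim \ref{noseq}).}
Given such a sequence, put $I_\xi:=\{w\in L:u_\zeta\notin w\text{ for all }\zeta\geq\xi\}$. These initial segments of $L$ form a chain, and none contains $A$. If $x\notin Q$, then $x\in D$ or $h(x)<\alpha$, so $\dn x$ belongs to some $I_\xi$. Hence each $w\in L$ either belongs to some $I_\xi$ or contains a rectangle $R(x,y)$ with $x,y\in Q$. By \eqref{notsmall}, Claim \ref{upper} and Lemma \ref{test}, a chain preserves $(A,B)$, contrary to assumption.

\begin{claim}\label{sides}
Condition {\rm(O1)} holds. Moreover, for each $\beta<\alpha$ there is a small rectangle $R(x,y)$ with $x,y\in T_\beta\setminus D$.
\end{claim}

\noindent\emph{Proof (of Claim \ref{sides}).}
By Claim \ref{noseq}, $U\setminus D$ does not reach $\alpha$. So $(U\cap S_\alpha)\setminus D$ is negligible, by the minimality of $\alpha$, and therefore $\Pi:=U\cap S_\alpha\cap D$ is not. For $d\in D$ and $\beta<\alpha$, the sets $\{u\in\Pi:u\leq d\}$ and $\Pi\cap S_\beta$ are negligible, so they do not cover $\Pi$. Thus $\{u\in\Pi:u>d\}$ reaches $\alpha$ for each $d\in D$. In particular $\lambda:=\cf(D)$ is infinite. If $\lambda=\mu$, a recursion of length $\mu$ in $\Pi$ produces a sequence forbidden by Claim \ref{noseq}. So $\lambda\neq\mu$.

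Let $d\in D$. Take a $\mu$-sequence in $\{u\in\Pi:u>d\}$ with heights increasing and cofinal in $\alpha$. By Lemma \ref{pigeon}, $\mu$ of its terms are bounded in $D$. They form a negligible set, so $\mu$ of them lie in one small rectangle $R(x,y)$. Then $x,y\in T_\alpha$ and $x,y>d$. By \eqref{notsmall}, one of $x,y$ is in $D$. This completes the proof of (O1).

Let $\beta<\alpha$. Take an increasing $\lambda$-sequence in $\Pi\cap T_\beta$ which is cofinal in $D$. By Lemma \ref{pigeon}, $\lambda$ of its terms have heights bounded below $\alpha$. They form a negligible set, so $\lambda$ of them lie in one small rectangle $R(x,y)$. Then $x,y\in T_\beta\setminus D$, as required.

\medskip
If $Q$ is empty, then $E=\emptyset$ and $M=S\setminus D$, which reaches $\alpha$ by Claim \ref{sides}. In this case we are done. So assume $Q\neq\emptyset$, and let $m$ be its element of least height.

\begin{claim}\label{V}
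$E$ has no least element, and $V:=(E\cap S_\alpha)\setminus K$ is coinitial in $E$. Hence {\rm(O2)} holds.
\end{claim}

\noindent\emph{Proof (of Claim \ref{V}).}
Each $b\in B$ contains $\Pi$. By Lemma \ref{corner}, it contains some $R(x,y)$ with $x,y\in Q$, and hence contains $\dn m\setminus E$. Thus $\dn m\setminus K\subseteq E$. A least element $q$ of $E$ would belong to $Q$, and $R(m,q)$ would be contained in each $b\in B$, contradicting \eqref{notsmall}. Again by \eqref{notsmall}, for each $q\in Q$ the set $\dn m\setminus K$ has an element which is at most $q$. So this set is coinitial in $E$. Its elements other than $m$ have height less than $h(m)$, so they are outside $Q$ and belong to $V$. Finally $Q$ is coinitial in $E$ by definition, and (O2) follows.

\medskip
It remains to check (O3). Suppose that $M$ does not reach $\alpha$. For large $\beta<\alpha$ we have $T_\beta\setminus D\subseteq E$, so Claim \ref{sides} gives:
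\begin{equation}\label{star}
\text{for each $\beta<\alpha$ there is $z\in E$ with }\{x\in S_\beta:x\leq z\}\subseteq K.
\end{equation}
The elements of $V$ which are at most this $z$ have heights in $[\beta,\alpha[$. So every nonempty initial segment of $E$ reaches $\alpha$, and no $V\cap S_\beta$ with $\beta<\alpha$ is coinitial in $E$. Applying Lemma \ref{pigeon} to the heights of a decreasing coinitial sequence in $V$ of length $\ci(E)$, we get $\ci(E)=\mu$.

Suppose that (a), (b) and (c) all fail. From \eqref{star} and the failure of (c), $K\cap E$ reaches $\alpha$. Using the failure of (b), we can then choose $u_n\in K\cap E\cap S_\alpha$, $n<\omega$, such that $h(u_{n+1})$ exceeds the height of every $x\in S_\alpha$ with $x\geq u_n$. In particular the heights $h(u_n)$ increase. Since $\ci(E)=\mu>\omega$, some $v\in V$ is smaller than all the $u_n$. Take $b\in B$ with $v\notin b$. As $b$ contains all the $u_n$, one of its rectangles $R(x,y)$ contains two of them, say $u_n$ and $u_k$ with $n<k$. Then $x,y\geq u_n$ and $h(x),h(y)\geq h(u_{n+1})$, which forces $x,y\in T_\alpha$. Hence $v\in R(x,y)\subseteq b$, a contradiction.
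\end{proof}

\bigskip
\noindent{\bf Part 3:} The three theorems.
\bigskip

\begin{proof}[Proof (of Theorem \ref{real})]
If $S$ is countable, so is $L$. Thus (1) follows from Theorem \ref{countable} and Part 1.

For (2) we use Theorem \ref{criterion}. In an obstruction for $S\subseteq\R$ we have $\cf(D)=\omega$ and $\ci(E)\leq\omega$. So $\cf(\alpha)$ is uncountable and, by (O3), $M$ reaches $\alpha$. Put $r:=\sup D$ and $t:=\inf E$, with $\inf\emptyset=+\infty$. Then
\[
D=S\,\cap\,]-\infty,r[,\qquad M=S\cap[r,t],\qquad E=S\,\cap\,]t,+\infty[,
\]
and $r<t$ since $M$ is infinite. Conditions (i)--(iii) follow. Conversely, given $\alpha$, $r$ and $t$ satisfying (i)--(iii), these formulas define an obstruction.
\end{proof}

\begin{proof}[Proof (of Theorem \ref{dense})]
Suppose that $h$ has type $\kappa$ and admits an obstruction. By (O1), $T_\alpha$ is nonempty, so $\alpha<\kappa$. The convex set $M\subseteq S_\alpha$ has size less than $\kappa$, hence has at most one point. By (O3), $\ci(E)=\cf(\alpha)<\kappa$. Also $D\cap S_\alpha$ is cofinal in $D$, so $\cf(D)<\kappa$. Thus $(D,E)$ is an asymmetric cut.

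Conversely, let $(D,E)$ be an asymmetric cut. Put $M:=S\setminus(D\cup E)$, $\mu:=\ci(E)$ and $\nu:=\max(\cf(D),\mu)<\kappa$. Choose a family $\mathcal J$ of at most $\nu$ nonempty open intervals, each with both ends in $D$ or both in $E$, such that every nonempty final segment of $D$ and every nonempty initial segment of $E$ contains one of them. Suppose that $h$ has type $\kappa$ and that some $\alpha<\kappa$ satisfies
\begin{equation}\label{alpha}
\cf(\alpha)=\mu,\quad M\subseteq S_\alpha,\quad\text{and all members of $\mathcal J$ reach $\alpha$.}
\end{equation}
By density, $T_\alpha$ meets each member of $\mathcal J$. So $\alpha,D,M,E$ form an obstruction, with (b) holding in (O3).

If $\kappa$ is regular, every $h$ of type $\kappa$ admits such an $\alpha$. Indeed, choose an increasing sequence $(\alpha_\xi)_{\xi<\mu}$ in $\kappa$ such that $M\subseteq S_{\alpha_0}$ and each $S_{\alpha_{\xi+1}}\setminus S_{\alpha_\xi}$ meets all members of $\mathcal J$, and take its supremum. For arbitrary $\kappa$, choose pairwise disjoint sets $N_\xi\subseteq D\cup E$, $\xi<\mu$, each of size at most $\nu$ and meeting all members of $\mathcal J$. Enumerate $M$ and then these sets, one after another. This uses an ordinal $\alpha<\kappa$. Enumerate the rest of $S$ in type $\kappa$. Then \eqref{alpha} holds.
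\end{proof}

\begin{proof}[Proof (of Theorem \ref{main})]
Sets of reals have countable cofinality and coinitiality, so $S$ has no asymmetric cut. Apply Theorems \ref{dense} and \ref{real}(1).
\end{proof}

\begin{corollary}\label{sharp}
\begin{enumerate}
\item If $S$ is any chain and $h$ has type less than $\omega_1+\omega$, then $L(S,h)$ has the chain-gap property.
\item Every set of $\aleph_1$ reals has an enumeration of type $\omega_1+\omega$ for which the property fails.
\item If $\aleph_2\leq\kappa\leq2^{\aleph_0}$, some set of reals has an enumeration of type $\kappa$ for which it fails.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) In an obstruction $T_\alpha$ is infinite, so $\alpha<\omega_1$. Since $D\cap S_\alpha$ is cofinal in $D$, we get $\cf(D)=\omega=\cf(\alpha)$, contradicting (O1).

(2) If $K$ is the set of condensation points of $S$, take $r\in K'$ and a strictly increasing sequence $(r_n)_{n<\omega}$ in $S$ converging to $r$. Enumerate the other points of $S$ in type $\omega_1$, and then the $r_n$. Apply Theorem \ref{real}(2) with $\alpha=\omega_1$ and $t=+\infty$.

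(3) Carry out (2) with a set of positive reals, and continue the enumeration with $\kappa$ negative reals. The same $\alpha$, $r$ and $t$ work.
\end{proof}

\section{Proof of Theorem \ref{boolean}}

A selection on a Boolean algebra is an analogue of a monotone normality operator \cite{HLZ} on its Stone space. We refute the existence of selections through the following consequence.

\begin{lemma}\label{interpolation}
Let $P$ have the selection property, and let $A=\bigcup_iA_i$ and $B=\bigcup_jB_j$ be subsets of $P$ such that all pairs $(A_i,B)$ and $(A,B_j)$ are separable pregaps. Then there are upper bounds $x_i$ of $A_i$ and lower bounds $y_j$ of $B_j$ with $x_i\leq y_j$ for all $i$ and $j$.
\end{lemma}

\begin{proof}
We have $(A_i,B)\leq(A,B_j)$. Apply a selection.
\end{proof}

\begin{proof}[Proof (of Theorem \ref{boolean}(1))]
As in the proof in \cite{DLP} that the chain-gap property fails, we use branches of a tree and Baire category. We may assume that $\Omega$ contains all pairs of finite binary sequences of equal length. We work with subsets of $\Omega$ and with inclusion modulo finite sets, denoted by $\subseteq^*$. For $\sigma,\tau\in2^\omega$ put $a(\sigma,\tau):=\{(\sigma|k,\tau|k):k<\omega\}$. Split $2^\omega$ into two Bernstein sets $Y$ and $Z$. Each is nonmeagre in every nonempty open set. For $\sigma\in Y$ and $\tau\in Z$ put
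\[
A_\sigma:=\{a(\sigma,\rho):\rho\in Y\},\qquad B_\tau:=\{\Omega\setminus a(\rho,\tau):\rho\in Z\},
\]
and let $A$ and $B$ be the unions of these families. The set $\bigcup_{\rho\in2^\omega}a(\sigma,\rho)$ separates $(A_\sigma,B)$, and the complement of $\bigcup_{\rho\in2^\omega}a(\rho,\tau)$ separates $(A,B_\tau)$.

Suppose that $x_\sigma$ and $y_\tau$ are given by Lemma \ref{interpolation}. The set $\{\rho:a(\sigma,\rho)\subseteq^*x_\sigma\}$ is $F_\sigma$ and contains $Y$, so its interior $O_\sigma$ is dense. Likewise the interior $O^\tau$ of $\{\rho:a(\rho,\tau)\cap y_\tau\text{ is finite}\}$ is dense. As $2^\omega$ has a countable base, there is a nonempty open $W$ such that $Y_0:=\{\sigma\in Y:W\subseteq O_\sigma\}$ is nonmeagre. Pick $\tau\in Z\cap W$, and then $\sigma\in Y_0\cap O^\tau$. The infinite set $a(\sigma,\tau)$ satisfies $a(\sigma,\tau)\subseteq^*x_\sigma\subseteq^*y_\tau$ and has finite intersection with $y_\tau$, which is absurd.
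\end{proof}

\begin{proof}[Proof (of Theorem \ref{boolean}(2))]
Let $X:=(\omega_1\cup\{\infty\})\times(\omega\cup\{\infty\})$ be the product of the one-point compactifications of the discrete spaces $\omega_1$ and $\omega$. Its algebra of clopen sets has size $\aleph_1$. A \emph{line} is a set obtained by giving one coordinate a fixed value other than $\infty$. Lines are clopen.

If $p\in\overline U$, where $U\subseteq X$, then $p$ is the limit of a sequence in $U$. This is clear if $p$ lies on a line. If $p=(\infty,\infty)$, no finite union of lines covers $U$. So we can choose a sequence in $U$ with at most one term on each line, and it converges to $p$.

Let $(A,B)$ be a gap. The sets $U:=\bigcup A$ and $V:=X\setminus\bigcap B$ cannot be separated by a clopen set, so by compactness their closures share a point $p$. Take $u_n\in U$ and $v_n\in V$ converging to $p$. A clopen set omits almost all the $u_n$ or contains almost all the $v_n$. Thus Lemma \ref{test} applies to the families of segments $\{w:u_n\notin w\text{ for all }n\geq k\}$ and $\{w:v_n\in w\text{ for all }n\geq k\}$, $k<\omega$. This proves the chain-gap property.

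For the selection property we adapt the classical proof that $X\setminus\{(\infty,\infty)\}$ is not normal. For $\omega\leq\xi<\omega_1$ and odd $n$ put
\[
A_\xi:=\bigl\{\{(\xi,k)\}:k\text{ even}\bigr\},\qquad B_n:=\bigl\{X\setminus\{(k,n)\}:k<\omega\bigr\},
\]
and let $A$ and $B$ be the unions of these families. The line at $\xi$ separates $(A_\xi,B)$, and the complement of the line at $n$ separates $(A,B_n)$. Suppose that $x_\xi$ and $y_n$ are given by Lemma \ref{interpolation}. Each $y_n$ omits $(\infty,n)$, so it contains $(\xi,n)$ for only finitely many $\xi$. Hence there is $\xi\geq\omega$ with $(\xi,n)\notin y_n$ for all odd $n$. But $x_\xi$ contains $(\xi,\infty)$, and so contains $(\xi,n)$ for all large $n$. This contradicts $x_\xi\subseteq y_n$.
\end{proof}

\begin{proof}[Proof (of Theorem \ref{boolean}(3))]
Fix a nonprincipal ultrafilter $\mathcal U$ on $\omega$. In $\Power(\omega)^2$ put $I:=\{(x,y):x,y\notin\mathcal U\}$ and $F:=\{(x,y):x,y\in\mathcal U\}$. Then $I\cup F$ is a Boolean subalgebra.

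Given a separable pregap $(A,B)$ of $I\cup F$, compute $a:=\bigvee A$ and $b:=\bigwedge B$ in $\Power(\omega)^2$. If $a\in I$, select $a$. Otherwise every separating element lies in $F$, so $b\in F$, and we select $b$. Let $(A,B)\leq(A',B')$, so that $a\leq a'$ and $b\leq b'$. If $a'\in I$, then $a\in I$ and the selected elements are $a\leq a'$. If not, the first is at most $b$ and the second is $b'$. So this is a selection.

Now let $A:=\{(\{n\},\emptyset):n<\omega\}$ and $B:=\{(\omega,\omega\setminus\{n\}):n<\omega\}$. This is a gap, since $(\omega,\emptyset)\notin I\cup F$. Suppose that a map $g$ into a chain preserves it. Then $g[A]$ has no largest element, so there is an infinite $N\subseteq\omega$ along which $g(\{n\},\emptyset)$ is increasing and cofinal in $g[A]$. Take an infinite $N_0\subseteq N$ outside $\mathcal U$. Then $g(N_0,\emptyset)$ separates $(g[A],g[B])$, a contradiction.
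\end{proof}

Theorem \ref{criterion} covers all chains, whereas our treatment of the selection property depends on the real line. Some restriction is needed there: for $S=\omega_1$ enumerated by the identity, $L(S,h)$ is a chain and so has the selection property. We have not settled the dense case.

\begin{problem}
Are there an uncountable cardinal $\kappa$, a $\kappa$-dense chain $S$ and an enumeration $h$ of type $\kappa$ such that $L(S,h)$ has the selection property?
\end{problem}

\end{document}
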